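\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hf}{H_{\mathrm{filter}}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Pois}{\mathrm{Pois}}

\title{Nearly Tight Space Bounds for Dynamic Filters at Every Error Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic filter maintains a set of at most $n$ keys under insertions and deletions, and answers membership queries with false-positive rate $\eps$. Kuszmaul, Liang, and Zhou showed that fingerprint filters use optimal space when $\eps=o(1)$, and conjectured the same for constant $\eps$. We prove that, for \emph{every} $\eps$, a dynamic filter needs
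\[
\max\Bigl\{\log\eps^{-1}+(1-\eps)\bigl(1+\tfrac{\eps}{2}\bigr)\log e,\;\; 4.009\,(1-\eps)\Bigr\}\cdot n-o(n)
\]
bits, regardless of running time. We also show that the conjecture, for the usual uniform fingerprints, fails for every $\eps\ge 0.37$. Together, these results determine the optimal space to within a factor of $1.1$ at every constant error rate, and to within $O(\eps n)+o(n)$ bits. The exact constant remains open.
\end{abstract}

\section{Introduction}

A \textbf{filter} stores a set $S\subset U$ of at most $n$ keys approximately. A query for a key in $S$ must return \texttt{true}, and a query for any other key may return \texttt{true} with probability at most $\eps$. The filter is \textbf{dynamic} if keys can be inserted into and deleted from $S$.

The standard construction is the \textbf{fingerprint filter} of Carter et al.~\cite{CFG78}, which hashes each key to a uniformly random fingerprint and stores the multiset of fingerprints. Error rate $\eps$ calls for about $n/\delta_\eps$ possible fingerprints, where $\delta_\eps=\ln\frac1{1-\eps}$. The multiset then takes $R(\delta_\eps)\,n+o(n)$ bits, where\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural logarithm.}
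\[
R(\delta)=\frac{\text{entropy of $\Pois(\delta)$, in bits}}{\delta}.
\]
For $\eps=o(1)$ this is $n\log\eps^{-1}+n\log e+o(n)$. Constant-time implementations that approach this space are known both for small $\eps$ \cite{BFK22} and for constant $\eps$ \cite{BHK26}.

On the lower-bound side, even a static filter needs $n\log\eps^{-1}$ bits \cite{CFG78}. Lovett and Porat \cite{LP13} and Kuszmaul and Walzer \cite{KW24} showed that updates cost $\Omega(n)$ further bits. Kuszmaul, Liang, and Zhou \cite{KLZ25} proved the sharp bound $n\log\eps^{-1}+n\log e-o(n)$ for $\eps=o(1)$. They left constant $\eps$ open, and conjectured that a fingerprint filter with an optimally encoded multiset is optimal there as well.

The closest work on constant $\eps$ is by Chen, Shen, and Yu \cite{CSY26}. They prove a lower bound of $(\log\eps^{-1}+a^{\mathrm c}_\eps)n-o(n)$, where $a^{\mathrm c}_\eps>0$ is defined by a variational problem. Their constant is at most $(1-\eps)\log e$, and at $\eps=1/2$ their bound is at most $1.1n$, less than half of the $2.288n$ bits used by fingerprints.\footnote{Taking $m=1$ in their envelope shows that $a^{\mathrm c}_\eps\le a$ whenever $\lambda(1-\eps)\log\frac{1-\eps}{\eps(1-2^{-a/(1-\lambda)})}\le\log\eps^{-1}+a$ for all $\lambda\in(0,1)$. This holds for $a=(1-\eps)\log e$, and for $(\eps,a)=(1/2,\,0.1)$.}

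Our main result is a nearly tight bound for the whole range of $\eps$. It is the theorem of \cite{KLZ25} with the hypothesis $\eps=o(1)$ removed and the other hypotheses unchanged.

\begin{theorem}\label{thm:lb}
Let $\eps=\eps(n)\in(0,1)$ and $|U|=\omega(n\eps^{-1})$. A dynamic filter with universe $U$, capacity $n$, and error rate $\eps$ that supports $\omega(n)$ updates must use $\hf$ bits, where
\begin{align}
\hf&\ge n\log\eps^{-1}+(1-\eps)\bigl(1+\tfrac\eps2\bigr)\,n\log e-o(n),\qquad\text{and}\label{eq:lb1}\\
\hf&\ge 4.009\,(1-\eps)\,n-o(n).\label{eq:lb2}
\end{align}
\end{theorem}

The linear shape of \eqref{eq:lb2} is correct. When $\eps$ is large, it pays to accept a random part of the universe permanently and to fingerprint only the rest. This is a standard time-sharing device, but it is enough to refute the conjecture for uniform fingerprints.

\begin{theorem}\label{thm:ub}
Fix $\eps\in(0,1)$ and $0<\delta\le\min\{1,\delta_\eps\}$. For every $T=2^{o(n)}$, there is a dynamic filter with error rate $\eps$ that supports $T$ updates in
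\[
(1-\eps)\,e^{\delta}R(\delta)\,n+o(n)
\]
bits. For $\eps\ge0.36$, taking $\delta=0.44$ gives at most $4.402\,(1-\eps)n+o(n)$ bits. For every $\eps\ge0.37$, a suitable $\delta$ gives $R(\delta_\eps)\,n-\Omega(n)$ bits.
\end{theorem}

\begin{corollary}\label{cor:gap}
For every fixed $\eps\in(0,1)$, the bounds of Theorems~\ref{thm:lb} and~\ref{thm:ub} differ by a factor of at most $1.1+o(1)$. For $\eps\le0.33$, they differ by at most $0.77\,\eps n+o(n)$ bits, and both are $n\log(e/\eps)-\Theta(\eps n)\pm o(n)$.
\end{corollary}

The table lists some values in bits per key. At a practical error rate such as $1/256$, the optimum is now known to within $0.003$ bits per key.
\begin{center}
\begin{tabular}{l|ccccc}
$\eps$ & $1/256$ & $1/16$ & $1/4$ & $1/2$ & $9/10$\\\hline
Static lower bound & 8 & 4 & 2 & 1 & 0.152\\
Lower bound (Theorem~\ref{thm:lb}) & 9.439 & 5.394 & 3.217 & 2.004 & 0.400\\
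Upper bound (Theorem~\ref{thm:ub}) & 9.442 & 5.429 & 3.379 & 2.201 & 0.441\\
Uniform fingerprints & 9.442 & 5.429 & 3.379 & 2.288 & 1.119
\end{tabular}
\end{center}

The proof of Theorem~\ref{thm:lb} is self-contained and has two parts. Section~\ref{sec:warmup} reduces the problem to choosing a table of weights. The simplest table already recovers the theorem of \cite{KLZ25} and is at least as strong as \cite{CSY26}. Section~\ref{sec:weights} chooses better tables. The argument uses only first-in-first-out updates, so the lower bound also holds for filters that need only maintain a sliding window. Section~\ref{sec:upper} proves Theorem~\ref{thm:ub} and Corollary~\ref{cor:gap}.

\section{Preliminaries}

We use the model of \cite{KLZ25}. A filter has a memory of $\hf$ bits and free access to a read-only random tape. Each operation is a deterministic function of the memory, the tape, and the key it is given. A sequence of updates is \textbf{legal} if, starting from the empty set, it inserts only absent keys, deletes only present keys, and never holds more than $n$ keys.

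\begin{definition}[Dynamic filter]
A filter with error rate $\eps$ \textbf{supports $T$ updates} if the following holds after every fixed legal sequence of at most $T$ updates. Each present key is accepted for every value of the tape, and each absent key is accepted with probability at most $\eps$ over the tape.
\end{definition}

We assume neither history independence nor monotonicity. From now on, entropy $\Ent$ and mutual information $I$ are measured in nats. We write $u=|U|$, $\Har_k=\sum_{i=1}^k1/i$, and $h(v)=-v\ln v-(1-v)\ln(1-v)$.

\section{Warmup: Lower Bound from a Table of Weights}\label{sec:warmup}

We will divide the capacity into $b$ batches. The following object describes how a decoder weighs candidate keys.

\begin{definition}[Weight table]
A \textbf{weight table} of order $b$ consists of positive numbers $w(\alpha,t)$, for $\alpha\in[b+1]$ and $t\in[b]$. They must be nondecreasing in $\alpha$, and equal to $w_t:=w(b+1,t)$ whenever $\alpha+t>b$. For $\alpha\in[b]$, let
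\[
D_\alpha(w)=\frac1b\Bigl(\sum_{t=1}^{b}w(\alpha,t)-\sum_{t=1}^{\alpha-1}w(\alpha-t,t)\Bigr),
\qquad
J_\alpha(w)=\frac1b\sum_{t=1}^{b-\alpha}\ln\frac{w_t}{w(\alpha,t)}.
\]
The \textbf{gain} and the \textbf{price} of the table are
\[
\kappa(w)=1+\frac1b\sum_{t=1}^b\ln w_t,
\qquad
\lambda(w)=\max_{\alpha\in[b]}\bigl(D_\alpha(w)+J_\alpha(w)\bigr).
\]
\end{definition}

The price is positive, as the case $\alpha=1$ shows. The main work of this section is the following proposition.

\begin{proposition}\label{prop:main}
Fix constants $b,C\ge2$. Let $w$ be a weight table of order $b$, possibly depending on $n$, whose entries lie in $[1/(C\eps),\,C/\eps]$. Under the hypotheses of Theorem~\ref{thm:lb},
\[
\hf\ln2\ge\bigl(\kappa(w)-\eps\lambda(w)\bigr)n-o(n).
\]
\end{proposition}

\subsection{Proof Intuition for Proposition~\ref{prop:main}}

Operate the filter as a queue: each round deletes the oldest batch and inserts a new one. Suppose Bob sees the memory and knows all batches except the latest $t$. He can list the \emph{candidates}, namely the elements that could belong to those $t$ batches. If each element were a candidate with probability $\eps t/b$, he would save $\ln\frac{b}{\eps t}$ nats on each key of the oldest unknown batch. Averaged over $t$, this is about $\ln(e/\eps)$.

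A filter can spoil this estimate by keeping the same elements as candidates round after round. However, Bob can see such behavior in the batches he already knows. He computes the \emph{age} of each element, which measures how recently it was a candidate, and gives young elements less weight.

Two facts make this work. An age grows by at most one per round, and an element of age at most $b$ is a false positive. Over many rounds, the first fact makes Bob's costs telescope into a function of a single age. The second fact says that this function vanishes with probability at least $1-\eps$.

\subsection{Formal Proof of Proposition~\ref{prop:main}}

Fix a constant $L>2b$. All asymptotic notation in this proof is for fixed $b,C,L$. We assume that $m=n/b$ is an integer.\footnote{Otherwise, give batch $j$ exactly $\lfloor jn/b\rfloor-\lfloor(j-1)n/b\rfloor$ keys. Any $b$ consecutive batches then contain $n$ keys. The expectation in Lemma~\ref{lem:batch} is $\ln\eps^{-1}+O(1)$, so the right side of \eqref{eq:chain} changes by $O(1)$.}

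\paragraph{The update sequence.}
Choose a uniformly random sequence of $Lm$ distinct keys, independently of the tape, and cut it into batches $X=(X_1,\dots,X_L)$ of $m$ keys each. \textbf{Round} $j$ deletes the keys of $X_{j-b}$ in order (if $j>b$), and then inserts the keys of $X_j$ in order. Let $M_j$ be the memory after round $j$, and let $M_0$ be the initial memory. The sequence is legal and has $O(n)$ updates, so the filter supports it for large $n$. An element of $U$ is \textbf{fresh} if it does not occur in $X$.

\paragraph{Random pools.}
We will splice hypothetical batches into the sequence, and must prevent them from colliding with real ones. As in \cite{KLZ25}, we use a random partition for this. Give the keys of $X_j$ the label $j$, and give each fresh element an independent uniform label in $[L]$. Let $U_j$ be the set of elements with label $j$. Let $\Pi$ consist of the tape and all labels. The filter does not see the labels.

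All consistent pairs of a sequence $X$ and a labeling are equally likely. So, given $\Pi$, the batches are independent, and $X_j$ is a uniformly random sequence of $m$ distinct elements of $U_j$. Moreover, $|U_j|-m$ is binomial with parameters $u-Lm$ and $1/L$. Since $m=o(u)$, a Chernoff bound gives
\begin{equation}\label{eq:pool}
|U_j|-m=(1\pm o(1))\,u/L\qquad\text{with probability }1-e^{-\Omega(u^{1/3})}.
\end{equation}

\begin{definition}[Candidates]
Let $0\le s<r\le L$ with $r-s\le b$. A \textbf{replay} for an element $x$ is a sequence $(Y_{s+1},\dots,Y_r)$ of batches of size $m$ such that:
\begin{itemize}
\item all entries are distinct, and one of them is $x$;
\item every entry of $Y_j$ \emph{other than $x$} lies in $U_j$;
\item running rounds $s+1,\dots,r$ from memory $M_s$, with $Y_j$ inserted in place of $X_j$, ends in memory $M_r$.
\end{itemize}
The \textbf{candidate set} $B(s,r)$ consists of the elements that do not occur in $X_{\le s}$ and have a replay.
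\end{definition}

Since $r-s\le b$, rounds $s+1,\dots,r$ delete only keys of $X_{\le s}$. Hence $B(s,r)$ is determined by $(\Pi,X_{\le s},M_r)$.

Candidate sets are close relatives of the reconstructible sets of \cite{KLZ25}, and part (c) below is a common-continuation argument of the kind used in \cite{KLZ25,CSY26}. The new point in the definition is that $x$ itself is exempt from the pool constraint. This gives part (d), without which we could not treat a pool as a random sample of the candidates.

\begin{lemma}\label{lem:cand}
Candidate sets have the following properties.
\begin{enumerate}
\item[(a)] Every key of $X_{s+1}$ lies in $B(s,r)\cap U_{s+1}$.
\item[(b)] Every element of $B(s,r)$ is accepted by the memory $M_r$.
\item[(c)] If $x$ is fresh and $x\in B(s,r)$, then $x\in B(s',r')$ whenever $s'\le s$, $r'\ge r$, and $r'-s'\le b$.
\item[(d)] Fix $X$ and the tape. For fresh $x$, the labels of the elements other than $x$ determine whether $x\in B(s,r)$.
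\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the true batches form a replay.

For (b), take a replay for $x$. The batches $X_1,\dots,X_s,Y_{s+1},\dots,Y_r$ have distinct entries, because the pools are disjoint and $x$ does not occur in $X_{\le s}$. They therefore define a legal sequence that ends in $M_r$ with $x$ present.

For (c), extend the replay to
\[
(X_{s'+1},\dots,X_s,\;Y_{s+1},\dots,Y_r,\;X_{r+1},\dots,X_{r'}).
\]
Its entries are distinct because the pools are disjoint and $x$ is fresh. Since $r'-s'\le b$, these rounds delete only keys of $X_{\le s'}$, exactly as in the true sequence. So the memory passes from $M_{s'}$ through $M_s$ and $M_r$ to $M_{r'}$.

For (d), the memories do not depend on the labels, and the definition of a replay for $x$ never refers to the label of $x$.
\end{proof}

\paragraph{Ages.}
For $b\le r\le L$ and $x\in U$, define the \textbf{age}
\[
\alpha_r(x)=\min\{t\in[b]:x\in B(r-t,r)\},
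\]
with $\alpha_r(x)=b+1$ if there is no such $t$. It is determined by $(\Pi,X_{\le r})$. Let $z$ be a uniformly random fresh element, and write $\alpha_r$ for $\alpha_r(z)$.

\begin{claim}\label{clm:age}
We have $\Pr[\alpha_r\le b]\le\eps$. Moreover, if $s\ge b$ and $t=r-s\in[b]$, then $z\in B(s,r)$ if and only if $\alpha_r\le t$, and $\alpha_r\le\alpha_s+t$.
\end{claim}
\begin{proof}
If $\alpha_r\le b$, then $z$ is a false positive after round $r$, by Lemma~\ref{lem:cand}(b). The pair $(X,z)$ is independent of the tape, so this has probability at most $\eps$. The equivalence follows from Lemma~\ref{lem:cand}(c). So does the last inequality when $\alpha_s+t\le b$, and otherwise it is trivial.
\end{proof}

\paragraph{Information about a single batch.}
We next bound what the memory reveals about the oldest unknown batch.

\begin{lemma}\label{lem:batch}
If $s\ge b$ and $t=r-s\in[b]$, then
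\[
I(X_{s+1};M_r\mid\Pi,X_{\le s})\ge m\cdot\E\Bigl[1+\ln w(\alpha_s,t)-w(\alpha_s,t)\,\ind[\alpha_r\le t]\Bigr]-o(n).
\]
\end{lemma}
\begin{proof}
Write $X_{s+1}=(y_1,\dots,y_m)$ and $V=U_{s+1}$. Given $(\Pi,X_{\le s})$, the batch is uniform over at least $(|V|-m)^m$ sequences. By \eqref{eq:pool},
\begin{equation}\label{eq:prior}
\Ent(X_{s+1}\mid\Pi,X_{\le s})\ge m\ln(u/L)-o(n).
\end{equation}

Let $f(x)=w(\alpha_s(x),t)$, and let $W$ be the sum of $f(x)$ over $x\in B(s,r)\cap V$. Then $f/W$ is a probability distribution on $B(s,r)\cap V$ that is determined by $(\Pi,X_{\le s},M_r)$. Its support contains every $y_i$, by Lemma~\ref{lem:cand}(a). Entropy is at most cross-entropy, and $\ln y\le y-1$, so
\begin{equation}\label{eq:post}
\Ent(X_{s+1}\mid\Pi,X_{\le s},M_r)\le\sum_{i=1}^m\E\ln\frac{W}{f(y_i)}
\le m\Bigl(\ln\frac uL+\frac Lu\,\E W-1\Bigr)-\sum_{i=1}^m\E\ln f(y_i).
\end{equation}

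We first bound $\E W$. Condition on $X$ and the tape. For fresh $x$, Lemma~\ref{lem:cand}(d) shows that $f(x)\ind[x\in B(s,r)]$ is independent of the event $x\in V$, which has probability $1/L$. The $m$ non-fresh elements of $V$ contribute at most $mC/\eps=o(u)$ to $W$. Using Claim~\ref{clm:age}, we get
\begin{equation}\label{eq:W}
\frac Lu\,\E W\le\E\bigl[w(\alpha_s,t)\,\ind[\alpha_r\le t]\bigr]+o(1).
\end{equation}

Next, let $g(x)=\ln(w_t/f(x))$, which lies in $[0,2\ln C]$. This function is determined by $(\Pi,X_{\le s})$, and given these, $y_i$ is uniform in $V$. By \eqref{eq:pool} and the same independence,
\[
\E g(y_i)=\E\Bigl[\frac1{|V|}\sum_{x\in V}g(x)\Bigr]\le\frac Lu\,\E\sum_{x\in V}g(x)+o(1)\le\E g(z)+o(1).
\]
That is, $\E\ln f(y_i)\ge\E\ln w(\alpha_s,t)-o(1)$. Substitute this and \eqref{eq:W} into \eqref{eq:post}, and subtract the result from \eqref{eq:prior}.
\end{proof}

\paragraph{Summing over batches and rounds.}
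For $2b\le r\le L$, the chain rule and Lemma~\ref{lem:batch} give
\begin{align}
\hf\ln2&\ge I(X_{r-b+1},\dots,X_r;M_r\mid\Pi,X_{\le r-b})
=\sum_{t=1}^bI(X_{r-t+1};M_r\mid\Pi,X_{\le r-t})\notag\\
&\ge\frac nb\sum_{t=1}^b\E\Bigl[1+\ln w(\alpha_{r-t},t)-w(\alpha_{r-t},t)\,\ind[\alpha_r\le t]\Bigr]-o(n).\label{eq:chain}
\end{align}
Each summand involves two ages, which we now separate. Let $d(\alpha,t)=w_t-w(\alpha,t)$. This is nonnegative, nonincreasing in $\alpha$, and zero when $\alpha+t>b$. We have
\begin{equation}\label{eq:split}
w(\alpha_{r-t},t)\,\ind[\alpha_r\le t]\le w_t\,\ind[\alpha_r\le t]-d(\alpha_{r-t},t)+d(\alpha_r-t,t)\,\ind[\alpha_r>t].
\end{equation}
Indeed, if $\alpha_r\le t$, the two sides are equal. Otherwise the left side is zero, and the right side is nonnegative because $1\le\alpha_r-t\le\alpha_{r-t}$ by Claim~\ref{clm:age}. Define
\[
P_t(\alpha)=\ln\frac{w_t}{w(\alpha,t)}-d(\alpha,t),
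\qquad
Q_t(\alpha)=w_t\,\ind[\alpha\le t]+d(\alpha-t,t)\,\ind[\alpha>t].
\]
Then \eqref{eq:chain} and \eqref{eq:split} yield
\begin{equation}\label{eq:PQ}
\frac{\hf\ln2}{n}\ge\kappa(w)-\frac1b\sum_{t=1}^b\E\bigl[P_t(\alpha_{r-t})+Q_t(\alpha_r)\bigr]-o(1).
\end{equation}

Both $P_t$ and $Q_t$ vanish at $\alpha=b+1$. Since $|P_t|\le3C/\eps$, Claim~\ref{clm:age} gives $|\E P_t(\alpha_s)|\le3C$ for every $s\ge b$. Average \eqref{eq:PQ} over $r=2b,\dots,L$. Replacing $P_t(\alpha_{r-t})$ by $P_t(\alpha_r)$ affects at most $2b$ terms of the sum over $r$, so it changes the average by at most $6bC/(L-2b+1)$.

For $\alpha\le b$, expanding the definitions gives
\[
\frac1b\sum_{t=1}^b\bigl(P_t(\alpha)+Q_t(\alpha)\bigr)=J_\alpha(w)+D_\alpha(w)\le\lambda(w).
\]
For $\alpha=b+1$ the sum is zero. Since $\Pr[\alpha_r\le b]\le\eps$, we conclude that
\[
\frac{\hf\ln2}{n}\ge\kappa(w)-\eps\lambda(w)-\frac{6bC}{L-2b+1}-o(1).
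\]
The constant $L$ can be arbitrarily large, which proves Proposition~\ref{prop:main}.\qed

\subsection{A First Table}

Define $w^A(\alpha,t)=b/(b-\alpha)$ if $\alpha+t\le b$, and $w^A(\alpha,t)=b/t$ otherwise. This is a weight table with entries in $[1,b]$. Direct summation gives
\begin{equation}\label{eq:DA}
D_\alpha(w^A)=\ind[\alpha<b]+(\Har_b-\Har_{b-\alpha})-(\Har_{b-1}-\Har_{b-\alpha})\le1+1/b.
\end{equation}
Also, with $k=b-\alpha$, we have $J_\alpha(w^A)=\frac1b\ln(k^k/k!)\le1$. By Stirling's formula, any table with $w_t=\sigma b/t$ has
\begin{equation}\label{eq:gain}
\kappa(w)=1+\ln\sigma+\frac1b\ln\frac{b^b}{b!}=2+\ln\sigma-O\Bigl(\frac{\log b}b\Bigr).
\end{equation}
Apply Proposition~\ref{prop:main} to $w=\eps^{-1}w^A$, whose price is at most $\eps^{-1}(1+1/b)+1$. Letting $b$ be arbitrarily large, we obtain
\[
\hf\ge n\log\eps^{-1}+(1-\eps)\,n\log e-o(n)\qquad\text{for every }\eps.
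\]

\section{Beyond the First Table}\label{sec:weights}

The quantity $D_\alpha+J_\alpha$ is larger at small ages than at large ages for the first table. We now even it out, which lowers the price.

\subsection{A Family of Tables}

Let $\sigma,p,\gamma\ge0$ satisfy $p+\gamma<\sigma$. Write $v=\alpha/b$ and $\tau=t/b$, and define
\begin{equation}\label{eq:family}
w(\alpha,t)=
\begin{cases}
\dfrac{pv}{\tau}+\dfrac{\sigma-p}{1-v}-\gamma&\text{if }\alpha+t\le b,\\[2mm]
\sigma/\tau&\text{otherwise.}
\end{cases}
\end{equation}
The first expression is increasing in $v$, and it is at most $\sigma/\tau$ because $\tau\le1-v$. So $w$ is a weight table with entries in $[\sigma-p-\gamma,\,\sigma b]$. Its gain is given by \eqref{eq:gain}.

\begin{lemma}\label{lem:price}
For $v\in[0,1]$, let $\Lambda(v)$ be the average of $\ln y$ over the interval $pv\le y\le pv+\sigma-p-\gamma(1-v)$, and let
\[
\Phi(v)=\sigma-p+p\bigl(v+h(v)\bigr)+\gamma(2v-1)+(1-v)\bigl(\ln\sigma-\Lambda(v)\bigr).
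\]
Then $\lambda(w)\le\sigma/b+\max_{v\in[0,1]}\Phi(v)$.
\end{lemma}
\begin{proof}
Write $w=(\sigma-p)w^A+p\,w^B-\gamma\,w^C$. Here $w^B=\alpha/t$ and $w^C=1$ when $\alpha+t\le b$, while $w^B=b/t$ and $w^C=0$ otherwise. The functional $D_\alpha$ is linear, and
\begin{align*}
D_\alpha(w^B)&=v\,\Har_{b-\alpha}+(\Har_b-\Har_{b-\alpha})-(v\,\Har_\alpha-v)\\
&=v+v(\Har_b-\Har_\alpha)+(1-v)(\Har_b-\Har_{b-\alpha})\;\le\;v+h(v),\\
D_\alpha(w^C)&=\bigl((b-\alpha)-(\alpha-1)\bigr)/b\;\ge\;1-2v.
\end{align*}
The first inequality uses $\Har_b-\Har_k\le\ln(b/k)$. Together with \eqref{eq:DA}, this gives
\[
D_\alpha(w)\le\sigma/b+\sigma-p+p\bigl(v+h(v)\bigr)+\gamma(2v-1).
\]

For $\tau\le1-v$, the product $\tau w$ is an increasing linear function of $\tau$. It runs from $pv$ at $\tau=0$ to $pv+\sigma-p-\gamma(1-v)$ at $\tau=1-v$. Thus $J_\alpha(w)$ is a right-endpoint Riemann sum of the decreasing function $\ln(\sigma/(\tau w))$. It is at most the corresponding integral, which is $(1-v)(\ln\sigma-\Lambda(v))$.
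\end{proof}

Suppose that $\sigma=O(1/\eps)$ and $\sigma-p-\gamma=\Omega(1/\eps)$. Then Proposition~\ref{prop:main} applies for each fixed $b$, and letting $b$ be arbitrarily large gives
\begin{equation}\label{eq:master}
\frac{\hf\ln2}{n}\ge2+\ln\sigma-\eps\max_{v\in[0,1]}\Phi(v)-o(1).
\end{equation}

\subsection{Formal Proof of Theorem~\ref{thm:lb}}

Let $F(\eps)=\ln\eps^{-1}+(1-\eps)(1+\eps/2)$ be the coefficient of \eqref{eq:lb1} in nats.

\paragraph{Small error rates.}
Suppose $\eps\le1/2$. Take $\sigma=1/\eps$, $p=0$, and $\gamma=(1+\eps)/2$. Then $\Lambda(v)=\ln(\sigma-\gamma(1-v))-1$. Since $\gamma\eps\le\eps-\eps^2/2\le1-e^{-\eps}$, we have
\[
\ln\sigma-\Lambda(v)\le1-\ln(1-\gamma\eps)\le1+\eps=2\gamma.
\]
Hence $\Phi(v)\le\sigma+\gamma(2v-1)+2\gamma(1-v)=\sigma+\gamma$. Now \eqref{eq:master} gives the lower bound $1+\ln\eps^{-1}-\eps(1+\eps)/2=F(\eps)$. This proves \eqref{eq:lb1} for $\eps\le1/2$.

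\paragraph{Large error rates.}
Suppose $\eps\ge0.1$. Take $\sigma=2.18$, $p=1$, and $\gamma=0.18$. Then $\Lambda(v)$ is the average of $\ln$ over $[v,\,1+1.18v]$, so
\[
\Lambda(v)=\frac{(1+1.18v)\ln(1+1.18v)-v\ln v}{1+0.18v}-1.
\]
Since $1.36-\ln2.18<0.581$, we have
\[
2+\ln\sigma-\Phi(v)\;\ge\;\Delta(v):=1-0.581v-h(v)+(1-v)\Lambda(v).
\]

\begin{claim}\label{clm:numeric}
$\Delta(v)\ge0$ for all $v\in[0,1]$.
\end{claim}
\begin{proof}
The function $\Lambda$ is an average of logarithms of increasing linear functions, so it is increasing and concave. Hence $(1-v)\Lambda(v)$ is concave, and so is $\Delta+h$. Evaluating the formula and rounding down gives:
\begin{center}
\begin{tabular}{c|ccccccccc}
$v$&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9\\\hline
$\Delta(v)$&0.030&0.034&0.027&0.018&0.013&0.019&0.041&0.091&0.188
\end{tabular}
\end{center}

\emph{The range $[0.1,0.9]$.} Between consecutive grid points, $\Delta+h$ lies above its chord. The function $h$ exceeds its own chord by at most $\frac{0.01}{8}\max|h''|$, where $|h''(v)|=1/(v(1-v))$. This excess is below $0.008$ within $[0.2,0.8]$, and below $0.014$ on the two outer intervals. In each case it is smaller than the values of $\Delta$ at both endpoints.

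\emph{The range $[0.9,1]$.} Here $\Lambda(v)\ge\Lambda(0.9)>0$, so $\Delta(v)\ge1-0.581-h(0.9)>0$.

\emph{The range $[0,0.1]$.} Let $y=1+1.18v$ and $q=(1-v)/(1+0.18v)$. Then
\[
\Delta(v)=0.419v+(1-v)\ln(1-v)+q\,y\ln y+(1-q)\,v\ln v.
\]
We have $(1-v)\ln(1-v)\ge-v$ and $y\ln y\ge1.18v$. We also have $q\ge0.88$, $1-q\le1.18v$, and $v\ln v\ge-0.231$. Therefore $\Delta(v)\ge(0.419-1+1.038-0.273)\,v\ge0$.
\end{proof}

By the claim and \eqref{eq:master},
\begin{equation}\label{eq:line}
\frac{\hf\ln2}{n}\ge(2+\ln2.18)(1-\eps)-o(1).
\end{equation}
As $2+\ln2.18>2.779>4.009\ln2$, this proves \eqref{eq:lb2} for $\eps\ge0.1$.

\paragraph{Putting the pieces together.}
For $\eps<0.1$ we have $F(\eps)>3$, so \eqref{eq:lb1} implies \eqref{eq:lb2}. For $\eps>1/2$, note that $F''(\eps)=\eps^{-2}-1\ge0$, that $F(1)=0$, and that $F(1/2)<1.32$. So $F(\eps)\le2.64\,(1-\eps)$ in this range, and \eqref{eq:line} implies \eqref{eq:lb1}. This completes the proof of Theorem~\ref{thm:lb}.\qed

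\section{Beyond Uniform Fingerprints}\label{sec:upper}

Let $N\sim\Pois(\delta)$, and let
\begin{equation}\label{eq:G}
G(\delta)=\Ent(N)=\delta-\delta\ln\delta+\E\ln N!,
\end{equation}
so that $R(\delta)=G(\delta)/(\delta\ln2)$. Since $k!\le2^{\binom k2}$, we have
\begin{equation}\label{eq:Gub}
G(\delta)/\delta\le1-\ln\delta+(\delta/2)\ln2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ub}}

\paragraph{The construction.}
By continuity, we may assume $\delta<\delta_\eps$. Fix $\eta>0$ with $(1-\eps+2\eta)e^\delta\le1$, and let $K=\lceil(1-\eps+\eta)e^\delta n/\delta\rceil$. For large $n$ we have $K\delta/n\le1$. Using the tape, independently assign each element of $U$ a fingerprint in $[K]\cup\{\bot\}$, where each value in $[K]$ has probability $\delta/n$.

Elements with fingerprint $\bot$ are always accepted, and updates to them are ignored. For each $i\in[K]$, the filter keeps the number $k_i$ of present keys with fingerprint $i$. It accepts an element with fingerprint $i$ if $k_i>0$.

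Let $c(k)=-\ln\Pr[N=k]$. Call a vector $(k_1,\dots,k_K)$ \textbf{typical} if $\sum_ic(k_i)\le K(G(\delta)+\eta)$. Each typical vector has probability at least $e^{-K(G(\delta)+\eta)}$ under the product Poisson distribution, so there are at most $e^{K(G(\delta)+\eta)}$ of them. The memory holds the index of the current vector among the typical ones. If the vector ever becomes atypical, the filter moves permanently to one extra state, in which it accepts everything. There are no false negatives, and the space is at most $K(G(\delta)+\eta)\log e+2$ bits.

\paragraph{The error rate.}
Fix a legal sequence of at most $T$ updates. Since $\delta\le1$, the function $c$ is nondecreasing. So the probability of an atypical vector at any given time is at most its value for a set of exactly $n$ keys.

If the number of keys were $\Pois(n)$ instead, the $k_i$ would be independent copies of $N$. As $c(N)$ has mean $G(\delta)$ and $\E e^{c(N)/2}<\infty$, the vector would be atypical with probability $e^{-\Omega(n)}$. Conditioning on exactly $n$ keys increases this by a factor of $O(\sqrt n)$. By a union bound over $T=2^{o(n)}$ steps, the extra state is reached with probability $o(1)$.

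An absent key is therefore rejected with probability at least
\[
\frac{K\delta}{n}\Bigl(1-\frac\delta n\Bigr)^n-o(1)\ge1-\eps+\eta-o(1)\ge1-\eps.
\]
Letting $\eta\to0$ slowly gives the claimed space bound. Summing the series in \eqref{eq:G} gives $e^{0.44}R(0.44)<4.402$, and $0.44<\delta_\eps$ when $\eps\ge0.36$.

\paragraph{Comparison with uniform fingerprints.}
Uniform fingerprints correspond to the value of $(1-\eps)e^\delta R(\delta)$ at $\delta=\delta_\eps$. For $\eps\ge0.37$ we have $\delta_\eps>0.45$. So it suffices to show that $e^\delta G(\delta)/\delta$ is strictly increasing for $\delta\ge0.45$. Its derivative has the sign of
\[
\chi(\delta)=G'(\delta)-(1-\delta)G(\delta)/\delta,
\qquad\text{where}\qquad G'(\delta)=\E\ln(N+1)-\ln\delta.
\]
Since $\E\frac1{N+1}<1/\delta$, Jensen's inequality gives $G'>0$. Hence $\chi(\delta)>0$ for $\delta\ge1$.

For $\delta\le1$, we use \eqref{eq:Gub} and the inequality $\ln(k+1)\ge k\ln2-\binom k2\ln\frac43$. The latter holds because the second differences of $\ln(k+1)$ are at least $\ln\frac34$. We get
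\[
\chi(\delta)\ge-\delta\ln\delta+\Bigl(1+\frac{\ln2}2\Bigr)\delta+\frac{\delta^2}2\ln\frac32-1.
\]
The right side is increasing on $(0,1]$ and exceeds $0.006$ at $\delta=0.45$.\qed

\subsection{Proof of Corollary~\ref{cor:gap}}

For $\eps\ge0.33$, take $\delta=0.4<\delta_\eps$. Summing the series gives $e^{0.4}R(0.4)<4.408$, which is less than $1.1\cdot4.009$.

For $\eps\le0.33$, take $\delta=\delta_\eps$, so that $\eps\le\delta<0.401$. From $\eps=2e^{-\delta/2}\sinh(\delta/2)$ we get $\ln\eps\le\ln\delta-\delta/2+\delta^2/24$. By \eqref{eq:Gub}, the upper bound in nats per key is at most
\[
\ln\frac e\eps-\frac{1-\ln2}{2}\,\delta+\frac{\delta^2}{24}\le\ln\frac e\eps-0.136\,\eps.
\]
The lower bound is $F(\eps)\ge\ln(e/\eps)-0.665\,\eps$. The difference is at most $0.53\,\eps$ nats, which is less than $0.77\,\eps$ bits. It is also less than $F(\eps)/10$, because $0.53\,\eps<0.18$ and $F(\eps)\ge F(0.33)>1.88$.\qed

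\section{Open Questions}

\paragraph{The exact constant.}
We have not determined the optimal space for constant $\eps$. The filter of Theorem~\ref{thm:ub} is still a fingerprint filter, only with a non-uniform hash function. So a natural repair of the conjecture of \cite{KLZ25} is that the optimum equals
\[
\min_{0<\delta\le\delta_\eps}(1-\eps)\,e^\delta R(\delta)\,n\pm o(n)
\]
bits. Our results prove this up to a factor of $1.1$. We do not expect better weight tables to close the gap. Our decoder records whether an element is a candidate, but not how many stored keys share its fingerprint, and these multiplicities contribute to $R(\delta)$.

\paragraph{Unboundedly many updates.}
The lower bound applies to every filter that supports $\omega(n)$ updates, while the upper bound covers $2^{o(n)}$ updates. A filter with fixed memory that must work forever cannot simply give up on atypical count vectors. It would be interesting to know whether this costs $\Omega(n)$ additional bits when $\eps$ is constant.

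\end{document}
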